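\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vf}{\frac{d}{dz}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Limit Cycles Born from the Center Zones of\\ Complex Polynomial Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classification in \cite{BD} is used to count limit cycles near holomorphic vector fields. For every $d\geq4$, a generic holomorphic center of degree $d$ has cyclicity at least $d^2+d-2$ among real polynomial vector fields of degree $d$, and this is the exact cyclicity of all its periodic orbits outside a discrete set. The boundaries of center zones give hyperbolic polycycles whose cyclicity in generic $k$-parameter families is of order at least $k^2$. Hence the Hilbert--Arnold numbers for elementary polycycles grow at least quadratically.
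\end{abstract}

\section{History/Motivation}

Complex polynomial vector fields in $\C$ were classified by Douady, Estrada, and Sentenac \cite{DES} in the structurally stable case and by Branner and Dias \cite{BD} in general. Bifurcations inside this family are studied in \cite{DT} and \cite{Dias}. No limit cycle ever appears there. Limit cycles do appear when a vector field with a center is perturbed out of the family, and this approach to Hilbert's $16^{th}$ problem is one of the motivations given in \cite{BD}; see for instance \cite{AGP}.

The global form of Hilbert's problem has moved quickly. The lower bound of order $d^2\log d$ of Christopher and Lloyd \cite{CL} was improved in \cite{QS} and \cite{LQS}, and then raised to the order $d^4$ by Lundberg \cite{Lun}. A uniform upper bound is announced in \cite{OAI}. These results leave open the size of the answer in two local forms of the problem, which a center zone presents at its center and at its boundary.

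The first asks for the largest number $M(d)$ of limit cycles that can be born from a nondegenerate center or focus in degree $d$. Gin\'e \cite{Gin} conjectured the value $d^2+3d-7$. The best bounds known to us in arbitrary degree have the form $d^2+O(1)$ and come from the rigidity of logarithmic centers \cite{Mov}. Liang and Torregrosa \cite{LT} found that holomorphic centers do better. By computer algebra they obtained $d^2+d-2$ limit cycles from $\dot z=iz+z^2+\dots+z^d$ for $4\leq d\leq13$. We know of no proof that holomorphic centers reach this number in higher degrees.

The second is the Hilbert--Arnold problem for elementary polycycles. It asks for the largest number $E(k)$ of limit cycles that can be born from such a polycycle in a generic smooth family with $k$ parameters. Ilyashenko and Yakovenko \cite{IY} proved that $E(k)$ is finite, and Kaloshin \cite{Kal} proved that $E(k)\leq2^{25k^2}$. The lower bounds known to us are linear in $k$; see \cite{BGS}, and see \cite{Pan} for the model equation that governs hyperbolic polycycles. Rescaling the examples of \cite{Lun} gives quadratically many cycles near highly degenerate singular points, but this says nothing about $E(k)$.

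In this paper, we prove that
\[
M(d)\geq d^2+d-2\quad(d\geq4)\qquad\text{and}\qquad E(2r+1)\geq\lfloor r/10\rfloor\,\lfloor r/44\rfloor .
\]
Both bounds are obtained by perturbing complex polynomial vector fields supplied by the Structure Theorem of \cite{BD}. We also show that $d^2+d-2$ is the exact cyclicity of a typical periodic orbit around a generic holomorphic center. The passage from the rank of a Melnikov map to cyclicity is classical; see \cite{Chr} and \cite{Rou}. Perturbations whose terms have widely separated sizes are used in \cite{CL}. The new steps are the computation of the rank from the ends of a zone, and the construction in Section \ref{words}.

Some limits of the results should be stated. At the center itself we prove only a lower bound, and it is below Gin\'e's value. The bound on $E(k)$ concerns smooth families and is far from Kaloshin's. Neither result improves the global bound of \cite{Lun}.

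The paper is arranged as follows. Section \ref{prelims} recalls center zones. Sections \ref{melnikov} and \ref{boundary} attach to a zone the Melnikov coefficients of its interior and the polycycle on its boundary. The main theorems are stated in Section \ref{main} and proved in Sections \ref{indep}--\ref{final}.

\section{Preliminaries/Definitions}
\label{prelims}

Let $P$ be a monic and centered polynomial of degree $d\geq2$, and let $\xi_P=P(z)\vf$. Throughout, $m=d-1$. The vector field has $2m$ separatrices $s_0,\dots,s_{2m-1}$ at infinity, with asymptotic directions $e^{\pi i\ell/m}$. A separatrix $s$ that leaves infinity and returns to it is \emph{homoclinic}. It is traversed in a finite time $\tau(s)$. A root $z_0$ of $P$ is a \emph{center} if $P'(z_0)\in i\R\setminus\{0\}$. Together with the periodic orbits around it, a center fills a \emph{center zone}.

\begin{proposition}[From Sections 2 and 4 in \cite{BD}]
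\label{zone}
The boundary of a center zone $Z$ with center $z_0$ consists of $r\geq1$ homoclinic separatrices, separated by $r$ ends at infinity. The orbits in $Z$ have the common period $2\pi/|P'(z_0)|$, which is the sum of the times of these separatrices. The coordinate $\int dz/P$ maps $Z\setminus\{z_0\}$ isomorphically onto a half-cylinder. On the boundary circle, each separatrix $s$ corresponds to an open arc of length $\tau(s)$, and the ends correspond to the endpoints of the arcs.
\end{proposition}

We need the following special case of the Structure Theorem.

\begin{theorem}[From Section 6 in \cite{BD}]
\label{structure}
Join the $2m$ directions in pairs by disjoint chords of the disk, and assign a positive number to each chord. There is a $\xi_P$ of degree $d$ whose separatrices are all homoclinic, with these pairs of directions and these times. Its zones are center zones, one for each of the $d$ regions cut out by the chords.
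\end{theorem}

\begin{remark}
\label{flower}
Divide the directions into $r\leq m$ consecutive blocks of even size, and use nested chords in each block. The region outside the blocks gives a center zone with exactly $r$ ends. For $r=m$ we call this zone a \emph{flower}. Each separatrix on the boundary of a flower also bounds a center zone with a single end.
\end{remark}

After a translation and a multiplication by a real constant, a complex polynomial vector field with a center takes the form
\[
X_S=iS(z)\vf,\qquad S(z)=z+a_2z^2+\dots+a_dz^d,\quad a_d\neq0 .
\]
Let $\SC_d$ be the set of these polynomials $S$. Let $\XX_d$ be the space of all real polynomial vector fields of degree at most $d$ in the plane.

\begin{definition}
Let $\Gamma$ be a compact invariant set of a vector field $X$ belonging to a family. The \emph{cyclicity} of $\Gamma$ in the family is the supremum of the $N$ for which there is a sequence of parameters tending to that of $X$, each giving $N$ limit cycles, all of which tend to $\Gamma$ in the Hausdorff metric.
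\end{definition}

\section{Melnikov Coefficients of a Center Zone}
\label{melnikov}

For $S\in\SC_d$, let $\zeta_S(u)=u+\cdots$ be the solution of $u\zeta_S'=S(\zeta_S)$. It conjugates $iu\frac{d}{du}$ to $X_S$. By Proposition \ref{zone}, it maps a disk $|u|<R$ isomorphically onto the center zone of $0$. Its Taylor coefficients are polynomials in $a_2,\dots,a_d$.

For $f$ meromorphic at $0$, let $L_j^S(f)$ be the coefficient of $u^j$ in $f\circ\zeta_S$. Then
\begin{equation}
\label{euler}
L_j^S(Sf')=j\,L_j^S(f).
\end{equation}

It is useful to treat $z$ and $w=\bar z$ as independent variables. Let $\mathcal V$ be the space of pairs $(A,B)$ of complex polynomials in $(z,w)$ of total degree at most $d$. Its dimension is $(d+1)(d+2)$.

\begin{definition}
Let $S,T\in\SC_d$ and $(A,B)\in\mathcal V$, and set
\[
G(z,w)=\frac{A(z,w)}{S(z)}-\frac{B(z,w)}{T(w)} .
\]
For $j\geq0$, the \emph{Melnikov coefficient} $M_j(A,B)$ is the coefficient of $u^jv^j$ in $G(\zeta_S(u),\zeta_T(v))$. The \emph{rank} of $(S,T)$ is the dimension of the span of the linear forms $M_0,M_1,\dots$ on $\mathcal V$.
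\end{definition}

Each $M_j$ depends polynomially on the coefficients of $S$ and $T$. A term $f(z)g(w)$ of $G$ contributes $L_j^S(f)L_j^T(g)$ to $M_j$.

Let $\NN\subset\mathcal V$ be the subspace spanned by the pairs of the form $(A(z),B(w))$ and by
\[
N_1=(wS'(z)+T(w),\,0),\qquad N_2=(0,\,zT'(w)+S(z)).
\]
Its dimension is $2d+4$. We set
\[
D=(d+1)(d+2)-(2d+3)=d^2+d-1 .
\]

\begin{lemma}
\label{trivial}
The forms $M_j$ with $j\geq1$ vanish on $\NN$, and $M_0$ does not vanish identically on $\NN$. In particular the rank is at most $D$.
\end{lemma}

\begin{proof}
For $(A(z),B(w))$, the function $G$ is the sum of a function of $u$ and a function of $v$. For $N_1$ and $N_2$ it equals $-Y(w/S)$ and $-Y(z/T)$ respectively, where
\[
Y=S\partial_z-T\partial_w=u\partial_u-v\partial_v .
\]
The image of $Y$ contains no term $u^jv^j$. Finally, $M_0(S,0)=1$.
\end{proof}

We return to real vector fields. Every element of $\XX_d$ can be written in a unique way as
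\[
\dot z=i\big(S(z)+A(z,\bar z)\big),\qquad\deg A\leq d .
\]
Let $\bar S$ be the polynomial with the conjugate coefficients, and let $A^*(z,w)=\overline{A(\bar w,\bar z)}$. Parameterize the transversal $\zeta_S(]0,R[)$ by $h=|u|^2$. For $X\in\XX_d$ close to $X_S$, let $\Pi_X$ be the return map, and put
\[
\delta(h,X)=\log\big(\Pi_X(h)/h\big).
\]
This function is analytic near $]0,R^2[\,\times\{X_S\}$ and vanishes for $X=X_S$.

\begin{lemma}
\label{real}
Take $T=\bar S$. The derivative of $\delta(h,\cdot)$ at $X_S$ in the direction $A$ is
\[
\Delta_A(h)=2\pi i\sum_{j\geq0}M_j(A,A^*)\,h^j .
\]
The functions $\Delta_A$ are analytic on $[0,R^2[$. They form a real vector space whose dimension is the rank of $(S,\bar S)$.
\end{lemma}

\begin{proof}
Along the orbits of $\dot z=i(S+\eps A)$ we have $\frac{d}{dt}\log u=i(1+\eps A/S)$. Hence $\frac{d}{dt}\log h=i\eps G(z,\bar z)$ with $B=A^*$. Integrating over the unperturbed orbit $u=\sqrt h\,e^{it}$ gives the formula. The series converges for $h<R^2$, because $uv\,G$ is holomorphic for $|u|,|v|<R$.

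The pairs $(A,A^*)$ are the fixed points of the antilinear involution $(A,B)\mapsto(B^*,A^*)$ of $\mathcal V$. This involution changes $M_j$ into $-\overline{M_j}$, so it preserves the common kernel of the $M_j$. The complex codimension of that kernel is therefore the real codimension of its set of fixed points.
\end{proof}

\section{The Boundary of a Center Zone}
\label{boundary}

By a \emph{hyperbolic polycycle} of a smooth vector field on the sphere we mean a simple closed curve $\Gamma$ formed by hyperbolic saddles $p_1,\dots,p_L$ and by orbits joining $p_i$ to $p_{i+1}$, with indices modulo $L$. We also require that a return map is defined on one side of $\Gamma$. The \emph{ratio} $\lambda_i$ of $p_i$ is the absolute value of its negative eigenvalue divided by its positive eigenvalue. We write $\Lambda=\lambda_1\cdots\lambda_L$.

The boundary of a center zone is of this kind. Put $z=e^{i\theta}/\rho$ and multiply $\xi_P$ by $\rho^m$. The result is
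\[
\dot\rho=-\rho\,\big(\cos m\theta+O(\rho)\big),\qquad\dot\theta=\sin m\theta+O(\rho).
\]
This gives the Poincar\'e compactification of $\xi_P$, a smooth vector field on the sphere with invariant equator $\rho=0$. The points $\theta=\pi\ell/m$ of the equator are saddles, with eigenvalues $(-1,m)$ for $\ell$ even and $(1,-m)$ for $\ell$ odd. An end of a zone becomes an arc of the equator from an even saddle to an odd one. A center zone with $r$ ends is thus bounded by a hyperbolic polycycle with $2r$ saddles and ratios
\begin{equation}
\label{ratios}
1/m,\ m,\ \dots,\ 1/m,\ m .
\end{equation}
In particular $\Lambda=1$.

Let $X_\mu$ be a $C^\infty$ family such that $X_0$ has a hyperbolic polycycle $\Gamma$. Choose a transversal to the connection from $p_i$ to $p_{i+1}$. Give it a coordinate $x_i$ which vanishes on the stable separatrix of $p_{i+1}(\mu)$ and increases towards the side of the return map. Let $b_i(\mu)$ be the coordinate of the unstable separatrix of $p_i(\mu)$.

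\begin{proposition}[From \cite{Mou}; see also \cite{MV}]
\label{dulac}
For $\mu$ near $0$ and $x_{i-1}>0$ small, the transition past $p_i(\mu)$ is
\[
x_i=b_i(\mu)+C_i(\mu)\,x_{i-1}^{\lambda_i(\mu)}\big(1+\omega_i(x_{i-1},\mu)\big).
\]
Here $C_i$ is continuous and positive, and $\omega_i$ and $x\,\partial_x\omega_i$ tend to $0$ as $x\to0$, uniformly in $\mu$.
\end{proposition}

\begin{definition}
Suppose $\Lambda=1$ at $\mu=0$. The family is a \emph{transverse unfolding} of $\Gamma$ if the map $\mu\mapsto(b_1,\dots,b_L,\Lambda)$ has rank $L+1$ at $0$.
\end{definition}

Transverse unfoldings with $L+1$ parameters exist. Rotating the vector field in a small disk on the $i$-th connection changes $b_i$ alone, and a perturbation near one saddle changes $\Lambda$.

\begin{lemma}
\label{rescale}
Let $\Gamma$ have ratios $\lambda_1,\dots,\lambda_L$ with product $1$. Let
\[
W=w_L\circ\dots\circ w_1,\qquad w_i(y)=\beta_i+c_iy^{\lambda_i}\quad(y>0),
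\]
where $\beta_i\in\R$ and $c_i>0$. If $W$ has $N$ hyperbolic fixed points, then $\Gamma$ has cyclicity at least $N$ in every transverse unfolding.
\end{lemma}

\begin{proof}
After restricting and reparameterizing, we may assume that $\mu=(b_1,\dots,b_L,\Lambda-1)$ and that $\mu$ ranges over a small closed ball. For small $\sigma>0$ define
\[
\sigma_0=\sigma,\qquad\sigma_i=C_i(\mu)\,\sigma_{i-1}^{\lambda_i(\mu)}/c_i .
\]
Then $\sigma_L=\kappa(\mu)\sigma^{\Lambda(\mu)}$, where $\kappa$ is continuous, positive and independent of $\sigma$. Consider the equations
\[
b_i=\beta_i\sigma_i\quad(1\leq i\leq L),\qquad\Lambda-1=-\frac{\log\kappa(\mu)}{\log\sigma}.
\]
The right-hand sides are continuous in $\mu$ and tend to $0$ uniformly as $\sigma\to0$. Brouwer's theorem gives solutions $\mu(\sigma)\to0$. The last equation says that $\sigma_L=\sigma_0$.

In the coordinates $y_i=x_i/\sigma_i$, the $i$-th transition of $X_{\mu(\sigma)}$ is
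\[
y_i=\beta_i+c_i\,y_{i-1}^{\lambda_i(\mu)}\big(1+\omega_i(\sigma_{i-1}y_{i-1},\mu)\big).
\]
By Proposition \ref{dulac}, it tends to $w_i$ in $C^1$ on compact subsets of $]0,\infty[$. The rescaled return map therefore tends to $W$ in $C^1$ near the $N$ fixed points, and these persist. The corresponding limit cycles tend to $\Gamma$, because all the $\sigma_i$ tend to $0$.
\end{proof}

\section{The Cyclicity Theorems}
\label{main}

\begin{theorem}[Interior of a zone]
\label{thmA}
Let $d\geq4$. For every $S\in\SC_d$ outside a proper real algebraic subset, the following holds in the family $\XX_d$.
\begin{itemize}
\item[1.] The center $0$ of $X_S$, and every periodic orbit in its zone, has cyclicity at least $d^2+d-2$.
\item[2.] The cyclicity is exactly $d^2+d-2$ for all periodic orbits in the zone outside a discrete set.
\item[3.] The vector fields near $X_S$ that have a center near $0$ form an analytic submanifold of codimension $d^2+d-1$. Each of them is conjugate to a complex polynomial vector field by a real linear map.
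\end{itemize}
In particular $M(d)\geq d^2+d-2$.
\end{theorem}

\begin{theorem}[Boundary of a zone]
\label{thmB}
For every $r$ there is a $d_0$ with the following property. If $\xi_P$ has degree $d\geq d_0$ and has a center zone with $r$ ends, then the polycycle bounding that zone has cyclicity at least
\[
N(r)=\lfloor r/10\rfloor\,\lfloor r/44\rfloor
\]
in every transverse unfolding.

Moreover, there is a nonempty open set of smooth $(2r+1)$-parameter families on the sphere, each containing a hyperbolic polycycle of cyclicity at least $N(r)$. Hence
\[
E(2r+1)\geq N(r)\qquad\text{and}\qquad\liminf_{k\to\infty}\frac{E(k)}{k^2}\geq\frac1{1760}.
\]
\end{theorem}

The proofs proceed in four steps:
\begin{itemize}
\item[1.] Choose two flowers for which the products $L_j^S(z^a)L_j^T(w^b)$ satisfy no linear relation with coefficients rational in $j$.
\item[2.] Deduce that this pair has rank $D$.
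\item[3.] Construct a composition of affine maps and at most $r$ exponentials and logarithms with $N(r)$ hyperbolic fixed points.
\item[4.] Convert the rank, and the fixed points, into limit cycles.
\end{itemize}

\section{Coefficients Determined by the Ends of a Flower}
\label{indep}

Let $d\geq4$. By Theorem \ref{structure} and Remark \ref{flower}, we may prescribe any $m$ positive numbers with sum $2\pi$ and find $S\in\SC_d$ such that the zone of $0$ is a flower with these homoclinic times. We fix two such polynomials:
\begin{itemize}
\item $S$ has times $\tau_1,\dots,\tau_m$ that are distinct rational multiples of $\pi$.
\item $T$ has distinct times $\tau_1',\dots,\tau_m'$, no nonempty proper subsum of which is a rational multiple of $\pi$.
\end{itemize}

\begin{lemma}
\label{asymp}
There are points $e_1,\dots,e_m$ which divide the circle $|u|=R$ into arcs of angles $\tau_1,\dots,\tau_m$, and distinct nonzero numbers $c_1,\dots,c_m$, such that for $1\leq a\leq m$ and $j\to\infty$,
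\[
L_j^S(z^a)=\frac{j^{a/m-1}}{\Gamma(a/m)}\Big(\sum_{\ell=1}^mc_\ell^a\,e_\ell^{-j}+o(R^{-j})\Big).
\]
\end{lemma}

\begin{proof}
Let the $e_\ell$ be the points corresponding to the ends in Proposition \ref{zone}. The function $\zeta_S$ continues analytically across the open arcs between them, by the flow in complex time. It tends to infinity at each $e_\ell$.

There is a local coordinate $y$ at $z=\infty$ such that $\int_\infty^zdz/S=-y^m$. For $u$ in the disk and near $e_\ell$ we have
\[
y(\zeta_S(u))^m=-\log(u/e_\ell),
\]
since the two sides have the same derivative and both tend to $0$ at $e_\ell$. So $y\circ\zeta_S$ is one of the $m$-th roots of $-\log(u/e_\ell)$. It follows that $\zeta_S$ is a convergent Laurent series in $(1-u/e_\ell)^{1/m}$, with leading term
\[
c_\ell\,(1-u/e_\ell)^{-1/m},\qquad c_\ell\neq0 .
\]
If $c_\ell=c_k$, the same root is taken at both ends. Then $\zeta_S(te_\ell)=\zeta_S(te_k)$ for $t<1$ close to $1$, and injectivity gives $\ell=k$.

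The formula now follows from the transfer theorem for finitely many algebraic singularities \cite[Theorem VI.5]{FS}. By that theorem, a leading singular term $c\,(1-u/e)^{-\alpha}$ with $\alpha>0$ contributes $c\,e^{-j}j^{\alpha-1}(1+o(1))/\Gamma(\alpha)$ to the $j$-th Taylor coefficient.
\end{proof}

We write $R'$, $e_k'$, $c_k'$ for the corresponding data of $T$.

\begin{proposition}
\label{independent}
Let $p_{ab}$, $1\leq a,b\leq m$, be rational functions such that
\[
\sum_{a,b}p_{ab}(j)\,L_j^S(z^a)\,L_j^T(w^b)=0
\]
for all large integers $j$. Then every $p_{ab}$ is zero.
\end{proposition}

\begin{proof}
The $m^2$ numbers $\omega_{\ell k}=RR'/(e_\ell e_k')$ have modulus $1$. They are distinct, because every quotient of two of the $e_\ell$ is a root of unity, while no quotient of two different $e_k'$ is.

Clear denominators, and suppose that some $p_{ab}$ is nonzero. Let $\nu$ be the maximum of $\deg p_{ab}+(a+b)/m$ over the nonzero $p_{ab}$. When $(a,b)$ attains the maximum, let $\gamma_{ab}$ be the leading coefficient of $p_{ab}$ divided by $\Gamma(a/m)\Gamma(b/m)$. Otherwise let $\gamma_{ab}=0$. Multiplying the relation by $(RR')^jj^{2-\nu}$ and applying Lemma \ref{asymp} gives
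\[
\sum_{\ell,k}\omega_{\ell k}^{\,j}\Big(\sum_{a,b}\gamma_{ab}\,c_\ell^a\,(c_k')^b\Big)\longrightarrow0 .
\]
Averaging over $j$ against $\omega_{\ell k}^{-j}$ shows that each inner sum vanishes. The Vandermonde matrices $(c_\ell^a)$ and $((c_k')^b)$ are invertible. Hence all $\gamma_{ab}$ are zero, a contradiction.
\end{proof}

\section{The Rank of the Melnikov Coefficients}
\label{rank}

\begin{proposition}
\label{kernel}
For the pair $(S,T)$ of Section \ref{indep}, the common kernel of the $M_j$, $j\geq1$, is $\NN$. The rank of this pair is therefore $D$.
\end{proposition}

\begin{proof}
Let $z_0=0,z_1,\dots,z_m$ be the roots of $S$, and put $\mu_i=S'(z_i)$. Define $w_i$ and $\nu_i$ in the same way for $T$. Then $\mu_0=\nu_0=1$. For $i\geq1$, the roots are the centers of the zones with a single end. With a suitable numbering, Proposition \ref{zone} gives
\[
|\mu_i|=2\pi/\tau_i,\qquad|\nu_i|=2\pi/\tau_i' .
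\]
These $2m$ numbers are distinct and greater than $1$.

Define polynomials of degree exactly $d-2$ by
\[
\pi_i(z)=\frac{S(z)-\mu_i(z-z_i)}{(z-z_i)^2},\qquad\rho_i(w)=\frac{T(w)-\nu_i(w-w_i)}{(w-w_i)^2}.
\]
Applying \eqref{euler} to $f=1/(z-z_i)$ gives
\begin{equation}
\label{pole}
(j+\mu_i)\,L_j^S\Big(\frac1{z-z_i}\Big)=-L_j^S(\pi_i),
\end{equation}
and likewise for $T$.

Suppose $M_j(A,B)=0$ for all $j\geq1$. By subtracting multiples of $N_1$ and $N_2$, we may assume that $A$ has no term $w^d$ and that $B$ has no term $z^d$. Since the total degrees are at most $d$, partial fractions give
\[
G=\text{const}+\sum_{i=0}^m\frac{A(z_i,w)}{\mu_i(z-z_i)}-\sum_{i=0}^m\frac{B(z,w_i)}{\nu_i(w-w_i)} .
\]
By \eqref{pole}, for large $j$,
\[
\sum_{i=0}^m\frac{L_j^S(\pi_i)\,L_j^T(A(z_i,\cdot))}{\mu_i(j+\mu_i)}
-\sum_{i=0}^m\frac{L_j^S(B(\cdot,w_i))\,L_j^T(\rho_i)}{\nu_i(j+\nu_i)}=0 .
\]
All the polynomials in this formula have degree at most $m$, and $L_j^S$ and $L_j^T$ vanish on constants. Let $U$ and $U'$ be the spaces of polynomials of degree at most $m$ in $z$ and in $w$ respectively, modulo constants. Proposition \ref{independent} shows that
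\begin{equation}
\label{tensor}
\sum_{i=0}^m\frac{\pi_i\otimes A(z_i,\cdot)}{\mu_i(t+\mu_i)}-\sum_{i=0}^m\frac{B(\cdot,w_i)\otimes\rho_i}{\nu_i(t+\nu_i)}=0
\end{equation}
as a rational function of $t$ with values in $U\otimes U'$.

For $i\geq1$, only one term of \eqref{tensor} can have a pole at $t=-\mu_i$. Since $\pi_i\neq0$ in $U$, the polynomial $A(z_i,\cdot)$ is constant. Thus $A(z,w)-A(z,0)$ is divisible by $w\,S(z)/z$, which has degree $d$. The same argument applies to $B$. Hence there are constants $\kappa$ and $\kappa'$ with
\[
A=A(z,0)+\kappa\,w\,S(z)/z,\qquad B=B(0,w)+\kappa'\,z\,T(w)/w .
\]
The residue of \eqref{tensor} at $t=-1$ now reads
\[
\kappa\,\pi_0\otimes w-\kappa'\,z\otimes\rho_0=0 .
\]
As $\deg\pi_0=d-2\geq2$, the elements $\pi_0$ and $z$ are independent in $U$. Therefore $\kappa=\kappa'=0$, and $(A,B)\in\NN$. The value of the rank follows from Lemma \ref{trivial}.
\end{proof}

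\begin{corollary}
\label{generic}
Let $d\geq4$. The pair $(S,\bar S)$ has rank $D$ for all $S\in\SC_d$ outside a proper real algebraic subset.
\end{corollary}

\begin{proof}
By Proposition \ref{kernel}, some $D\times D$ minor of the matrix of the $M_j$ is a nonzero polynomial in the coefficients of $(S,T)$. A nonzero polynomial on $\C^m\times\C^m$ does not vanish identically on the set of points $(a,\bar a)$.
\end{proof}

\section{Words with Many Fixed Points}
\label{words}

\begin{definition}
A \emph{word} is a composition of increasing affine maps, exponentials, and logarithms, taken on its natural domain. Its \emph{length} is the number of exponentials and logarithms used.
\end{definition}

A word is an increasing analytic diffeomorphism between open intervals. Its inverse is a word of the same length. For $\lambda>0$, the map $x\mapsto x^\lambda$ is a word of length $2$.

\begin{definition}
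A smooth function $f$ on an open interval $J$ has \emph{cost} at most $L$ if, for every $c\in\R$, there are words $g_\eps$ of length at most $L$ such that
\[
g_\eps=\id+\eps cf+o(\eps)\qquad\text{as }\eps\to0^+
\]
uniformly on each compact subset of $J$. Each such subset is required to lie in the domain of $g_\eps$ for small $\eps$.
\end{definition}

We think of $f$ as a vector field, and write $\psi^*f=(f\circ\psi)/\psi'$ for its pullback.

\begin{lemma}
\label{rules}
\mbox{}
\begin{itemize}
\item[1.] Affine functions have cost $0$, and the cost of a sum is at most the sum of the costs.
\item[2.] Pulling back by a word of length $l$ adds at most $2l$ to the cost.
\item[3.] For $j\geq2$, the function $x^j$ has cost at most $5$ on $]0,\infty[$.
\end{itemize}
\end{lemma}

\begin{proof}
For 1, use the affine maps $\id+\eps cf$, and compose words to add functions. For 2, use $\psi^{-1}\circ g_\eps\circ\psi$. The expansions
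\[
\frac{e^{2\eps x}-1}{2\eps}=x+\eps x^2+o(\eps),\qquad\frac{\log(1+2\eps x)}{2\eps}=x-\eps x^2+o(\eps)
\]
show that $x^2$ has cost at most $1$. Its pullback by $x^{j-1}$ is $x^j/(j-1)$, which proves 3.
\end{proof}

The next lemma switches a function on at a given point.

\begin{lemma}
\label{switch}
Let $f$ have cost at most $L$ on an open interval containing $[\theta,\infty[$, and suppose $f(\theta)=0$. Then $f\cdot\mathbf 1_{x>\theta}$ is, on $\R\setminus\{\theta\}$, a pointwise limit of functions of cost at most $L+4$ on $\R$.
\end{lemma}

\begin{proof}
Pull $f$ back by the word $\psi_n(x)=\frac1n\log(e^{nx}+e^{n\theta})$, which has length $2$ and maps $\R$ onto $]\theta,\infty[$. For $x>\theta$ we have $\psi_n(x)\to x$ and $\psi_n'(x)\to1$. For $x<\theta$ we have $\psi_n(x)\to\theta$, and with $t=e^{n(x-\theta)}<1$,
\[
\frac{\psi_n(x)-\theta}{\psi_n'(x)}=\frac{(1+t)\log(1+t)}{nt}\leq\frac2n .
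\]
Since $f(y)=O(y-\theta)$, the pullback tends to $0$ at such $x$.
\end{proof}

The key ingredient is a relative of the Chebyshev polynomials. It has many real zeros, but to the right of them its cost does not depend on its degree.

\begin{lemma}
\label{cheb}
For every $K\geq1$ there is a real polynomial $V$ of degree $K$ which has $K$ simple zeros in $]-K^2,0]$ and has cost at most $14$ on $]1,\infty[$.
\end{lemma}

\begin{proof}
Define $V$ by
\[
V(s^2)=2s\big((s+1)^{2K}-(s-1)^{2K}\big).
\]
The right-hand side is an even polynomial of degree $2K$. The zeros of $V$ are the $K$ distinct numbers $-\cot^2(\pi l/2K)$, $1\leq l\leq K$, and they lie in $]-K^2,0]$.

By Lemma \ref{rules}, the function $(s+1)^{2K}-(s-1)^{2K}$ has cost at most $10$ on $s>1$. Its pullback by $s=\sqrt x$ is $V$.
\end{proof}

\begin{proposition}
\label{manyfixed}
For all $K,q\geq1$ there is a word of length at most $5K+22q$ with at least $qK$ hyperbolic fixed points.
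\end{proposition}

\begin{proof}
For a small $\eta>0$ and $1\leq i\leq q$, put
\[
f_i(x)=\eta^i\,V\big(4K^2(x-i)\big),\qquad J_i=[i-\tfrac14,\,i+\tfrac14].
\]
In each $J_j$ choose $K+1$ \emph{test points} at which $f_j$ takes alternating signs. They can be chosen independently of $\eta$. Fix $\eta$ so small that
\[
f_j+f_{j+1}+\dots+f_q
\]
has the same sign as $f_j$ at the test points of $J_j$, for every $j$.

The sum $F=f_1+\dots+f_q$ is a single polynomial of degree at most $K$. Its cost on $]0,\infty[$ is therefore at most $5K$. We now remove the terms $f_i$ from $F$ one at a time, each after its zeros have been passed.

By Lemma \ref{cheb}, $f_i$ has cost at most $14$ on $x>i+\frac14$. Put $\theta_i=i+\frac13$, $\theta_i'=i+\frac23$ and $\alpha_i=3f_i(\theta_i)$, and define
\[
k_i=\big(f_i(x)-f_i(\theta_i)+\alpha_i(x-\theta_i)\big)\mathbf 1_{x>\theta_i}-\alpha_i(x-\theta_i')\,\mathbf 1_{x>\theta_i'} .
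\]
Then $k_i=0$ for $x<\theta_i$ and $k_i=f_i$ for $x>\theta_i'$. By Lemma \ref{switch}, the values of $k_i$ at the test points are limits of the values of functions of cost at most $18+4=22$. On $J_j$ we have
\[
F-\sum_{i=1}^qk_i=F-\sum_{i<j}f_i=f_j+f_{j+1}+\dots+f_q .
\]
Hence some function of cost at most $5K+22q$ on $]0,\infty[$ takes alternating signs at the test points of every $J_j$.

For small $\eps$, a corresponding word $g_\eps$ is defined on $[\frac12,q+1]$, and $g_\eps-\id$ takes the same signs at the test points. So $g_\eps-\id$ changes sign in $qK$ disjoint open intervals. By Sard's theorem, it has an arbitrarily small regular value $c$. The word $g_\eps-c$ has a hyperbolic fixed point in each of these intervals.
\end{proof}

\section{Proof of the Cyclicity Theorems}
\label{final}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $S$ as in Corollary \ref{generic}. By Lemma \ref{real}, the functions $\Delta_A$ form a space $\mathcal E$ of dimension $D$.

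\emph{Part 1.} Let $h_0\in[0,R^2[$. The space $\mathcal E$ has a basis $\Delta_1,\dots,\Delta_D$ whose orders of vanishing at $h_0$ increase strictly and whose leading coefficients are $1$. Start with $\Delta_D$, and add successively multiples of $\Delta_{D-1},\dots,\Delta_1$ with alternating signs. Choose each coefficient so small that the signs already obtained are kept. Each step creates one more change of sign, closer to $h_0$.

For any $\eta>0$, we obtain an $A$ such that $\Delta_A$ takes alternating signs at $D$ points of $]h_0,h_0+\eta[$. For small $\eps$, the displacement $\delta$ of $\dot z=i(S+\eps A)$ takes the same signs there. Being analytic, it has at least $D-1$ isolated zeros in this interval. Letting $\eta$ and $\eps A$ tend to $0$ shows that the cyclicity is at least $D-1=d^2+d-2$. The case $h_0=0$ is that of the center.

\emph{Part 2.} The Wronskian of a basis of $\mathcal E$ is analytic and not identically zero. Let $h_0\in\,]0,R^2[$ be a point where it does not vanish. Then the functions
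\[
\delta_k(X)=\partial_h^k\delta(h_0,X),\qquad0\leq k<D,
\]
have independent differentials at $X_S$. Near $X_S$, their common zero set is a manifold $\mathcal C$ of dimension $2d+3$.

The complex polynomials $P$ of degree $d$ near $iS$ that have a center near $0$ form a real manifold of dimension $2d+1$. Push their vector fields forward by the maps $z\mapsto z+\kappa\bar z$ with $\kappa\in\C$ small. The variation at $X_S$ in the direction $\kappa$ is
\[
-i\kappa\big(\overline{S(z)}+\bar zS'(z)\big),
\]
which is not holomorphic unless $\kappa=0$. So we obtain a manifold of dimension $2d+3$. Its members satisfy $\delta(\cdot,X)\equiv0$ near $h_0$, since the period $\oint dz/P$ is real. This manifold is contained in $\mathcal C$, and by dimension it coincides with $\mathcal C$ near $X_S$.

It follows that $\delta$ vanishes identically on $\mathcal C$. Taking the $\delta_k$ as part of a coordinate system, we can write
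\[
\delta(h,X)=\sum_{k<D}\delta_k(X)\,\psi_k(h,X)
\]
with $\psi_k$ analytic. Differentiation at $X_S$ shows that $\big(\partial_h^l\psi_k(h_0,X_S)\big)_{k,l<D}$ is the identity matrix.

Suppose that a sequence $X_n\to X_S$ had $D$ limit cycles tending to the orbit $h=h_0$. Then the vectors $(\delta_k(X_n))_k$ are nonzero. Divide them by their norms and pass to a convergent subsequence. By Rolle's theorem, the limit gives a nontrivial combination of the $\psi_k(\cdot,X_S)$ that vanishes to order at least $D$ at $h_0$. This is impossible, so the cyclicity is at most $D-1$.

\emph{Part 3.} For $X$ near $X_S$, the return map around the equilibrium near $0$ is analytic on a segment of uniform length issuing from that equilibrium. If the equilibrium is a center, this map is the identity on the whole segment. Choosing $h_0$ small in Part 2, we see that $X$ then lies in $\mathcal C$. The description of $\mathcal C$ in Part 2 completes the proof.
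\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume $r\geq44$. Proposition \ref{manyfixed}, with $K=\lfloor r/10\rfloor$ and $q=\lfloor r/44\rfloor$, gives a word $g$ of length at most $r$ with $N(r)$ hyperbolic fixed points.

We have the following limits, in $C^1$ on compact subsets of the domains:
\[
m\big(y^{1/m}-1\big)\to\log y,\qquad\Big(1+\frac ym\Big)^m\to e^y\qquad(m\to\infty),
\]
and, for any fixed $\lambda>0$,
\[
\frac t\lambda\Big(\Big(1+\frac yt\Big)^\lambda-1\Big)\to y\qquad(t\to\infty).
\]
Each map on the left is a single power, composed on both sides with increasing affine maps.

Assign to each logarithm or exponential of $g$, in order, one pair $(1/m,m)$ from \eqref{ratios}. Approximate a logarithm by means of the first exponent of its pair, and an exponential by means of the second. Use every remaining exponent to approximate the identity. If $m$ is large enough in terms of $r$, the resulting map is $C^1$-close to $g$ near its $N(r)$ fixed points, and these persist.

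After conjugation by an affine map, the approximation has the form $W$ of Lemma \ref{rescale}, with the ratios \eqref{ratios}. That lemma proves the first assertion.

By Remark \ref{flower}, a center zone with $r$ ends exists in every degree $d>r$. Fix one with $d\geq d_0$, and fix a transverse unfolding of its boundary with $2r+1$ parameters. By the implicit function theorem, every sufficiently close family has a parameter at which
\[
b_1=\dots=b_{2r}=0\qquad\text{and}\qquad\Lambda=1 .
\]
At that parameter there is a hyperbolic polycycle, the family unfolds it transversally, and its ratios are close to \eqref{ratios}. The hyperbolic fixed points of $W$ survive a small change of its exponents. Lemma \ref{rescale} therefore gives cyclicity at least $N(r)$ for an open set of families.

Every generic set of families meets this open set, so $E(2r+1)\geq N(r)$. The same argument applies to transverse unfoldings with one more parameter, which gives $E(2r+2)\geq N(r)$. Since $N(r)\sim r^2/440$, the asymptotic bound follows.
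\end{proof}

\end{document}
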